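\documentclass[12pt]{amsart}
\usepackage[letterpaper,total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Quasi-Fuchsian flows in variable curvature]{Quasi-Fuchsian flows in variable curvature and their zeta functions}
\author{Claude}
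\date{Autonomous unpublished manuscript}

\begin{abstract}
To any two metrics of variable negative curvature on a closed surface $M$ we attach an explicit Anosov flow. Its weak stable foliation is smoothly conjugate to that of the first metric, its weak unstable foliation is smoothly conjugate to that of the second, and its periods are the averages of the two marked length spectra. For hyperbolic metrics this is the thermostat model of Ghys' quasi-Fuchsian flows due to Ceki\'c and Paternain. We show that the Ruelle zeta function of each of these flows vanishes at zero to order $-\chi(M)$, and we compute its leading coefficient. In particular, the resonant $1$-forms at zero of every quasi-Fuchsian thermostat are semisimple.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented surface with Euler characteristic $\chi<0$. Ghys \cite{Ghy92} discovered that the weak stable foliation of one hyperbolic metric on $M$ and the weak unstable foliation of another can always be realized by a single Anosov flow, which he called \emph{quasi-Fuchsian}. Ceki\'c and Paternain \cite[Theorem 1.1]{CP25a} made these flows explicit. They showed that pairs of points of Teichm\"uller space correspond bijectively to isotopy classes of solutions $(g,A)$ of the coupled vortex equations
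\begin{equation}\label{eq:vortex}
\bar\partial A=0,\qquad K_g=-1+|A|_g^2,
\end{equation}
where $A$ is a quadratic differential. The quasi-Fuchsian flow is then the thermostat $X+\lambda V$ on the unit circle bundle $SM_g$, where $X$ is the geodesic vector field, $V$ is the vertical one and $\lambda(v)=\im A(v,v)$. Its periods are the averages of the two length spectra.

In this paper we extend every part of that theorem to arbitrary pairs of negatively curved metrics, and we determine the behaviour at zero of the zeta functions of the resulting flows. The second result is new also for hyperbolic metrics, where it answers a question from \cite{CP25a,CP25b}.

We first describe what replaces \eqref{eq:vortex}. A \emph{Codazzi pair} $(g,B)$ consists of a smooth metric $g$ and a smooth $g$-self-adjoint endomorphism $B$ of $TM$ such that
\begin{equation}\label{eq:codazzi}
d^\nabla B=0,\qquad K_g<0,\qquad -\Id<B<\Id,
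\end{equation}
where $\nabla$ is the Levi-Civita connection. It determines two metrics
\[
g_1=g\big((\Id+B)\bullet,(\Id+B)\bullet\big),\qquad g_2=g\big((\Id-B)\bullet,(\Id-B)\bullet\big),
\]
which turn out to be negatively curved, and two $C^\infty$ diffeomorphisms
\[
\I_1=(\Id+B)^{-1}:SM_g\to SM_{g_1},\qquad \I_2=(\Id-B)^{-1}:SM_g\to SM_{g_2}.
\]
For $v\in SM_g$, let $k_1(v)>0$ be the curvature of the stable horocycle of $g_1$ at $\I_1v$, and let $k_2(v)>0$ be that of the unstable horocycle of $g_2$ at $\I_2v$. Put $\lambda(v)=-g(Bv,iv)$ and $\tau(v)=g(Biv,iv)$, where $i$ is the rotation by $\pi/2$. With $H=[V,X]$, define
\begin{equation}\label{eq:F}
F:=X+\frac{\lambda}{(1+\tau)k_1+(1-\tau)k_2}\big((k_1-k_2)H+2k_1k_2V\big).
\end{equation}
Let $\mc C(M)$ and $\mc N(M)$ be the spaces of Codazzi pairs and of negatively curved metrics, both taken modulo diffeomorphisms isotopic to the identity. We write $\ell_h(\mathfrak c)$ for the length of the closed geodesic of $h$ in a free homotopy class $\mathfrak c$.

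\begin{Theorem}\label{thm:main}
The map $\mc G(g,B)=([g_1],[g_2])$ is a bijection $\mc C(M)\to\mc N(M)\times\mc N(M)$. For every Codazzi pair, the vector field $F$ is Anosov and of class $C^{1,\nu}$ for all $\nu<1$, and:
\begin{enumerate}[topsep=4pt,itemsep=4pt,label=\alph*.]
\item $\I_1$ takes the weak stable foliation of $F$ to that of the geodesic flow of $g_1$.
\item $\I_2$ takes the weak unstable foliation of $F$ to that of the geodesic flow of $g_2$.
\item Both $g_1$ and $g_2$ are hyperbolic if and only if $g(B\bullet,\bullet)=\re A$ for a solution $(g,A)$ of \eqref{eq:vortex}. In that case $F$ is the thermostat of $(g,A)$.
\item $F$ preserves an absolutely continuous probability measure if and only if $[g_2]=[c^2g_1]$ for a constant $c>0$, if and only if $B$ is a constant multiple of $\Id$.
\item Each non-trivial free homotopy class $\mathfrak c$ contains the projection of exactly one closed orbit of $F$. Its period is $\frac12(\ell_{g_1}(\mathfrak c)+\ell_{g_2}(\mathfrak c))$.
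\end{enumerate}
\end{Theorem}

The bijectivity of $\mc G$ is a reformulation of a theorem of Trapani and Valli \cite{TV95}, which takes over the role played by harmonic maps in \cite{CP25a}. The formula for $\I_j$ is the one used in \cite{CP25a} for trace-free $B$. The closest earlier result in variable curvature is due to Gu and Shi \cite[Theorem A]{GS26}. Building on work of Cawley and Asaoka, they realize any two H\"older potentials of zero pressure as the stable and unstable Jacobians of a $C^{1+\text{H\"older}}$ Anosov flow, unique up to $C^{1+\text{H\"older}}$ orbit equivalence. For the Jacobians of two metrics, Theorem \ref{thm:main} gives in addition a canonical vector field, $C^\infty$ conjugacies and the periods. If $g_1$ or $g_2$ has non-constant curvature, the corresponding foliation is not $C^2$ by \cite{Ghy87}, so $F$ is not smoothly orbit equivalent to any of Ghys' flows. In this case we do not claim that $F$ is a thermostat, or that it is smoother than stated.

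Our second result involves two classical invariants. For a negatively curved metric $h$, let $m_h$ be the Liouville measure on $SM_h$, of mass $2\pi\,\mathrm{Area}(h)$. Let $c_v$ be the geodesic with initial vector $v$, lifted to $\widetilde M$. For a second negatively curved metric $h'$ and a closed real $1$-form $\theta$, set
\begin{align*}
I(h,h')&=\lim_{T\to\infty}\frac1T\int_{SM_h}d_{h'}(c_v(0),c_v(T))\,dm_h,\\
Q_h(\theta,\theta)&=\lim_{T\to\infty}\frac1{2T}\int_{SM_h}\Big(\int_{c_v[0,T]}\theta\Big)^2dm_h.
\end{align*}
The geodesic stretch $I$ is positive and symmetric, and $I(h,h)=2\pi\,\mathrm{Area}(h)$. The covariance form $Q_h$ is positive definite on $H^1(M;\R)$; see \cite{KS90}. We abbreviate $I_{ij}=I(g_i,g_j)$ and $Q_j=Q_{g_j}$, and we take determinants in a basis of $H^1(M;\mathbb Z)$.

\begin{Theorem}\label{thm:zeta}
Let $g_1,g_2$ be negatively curved metrics on $M$, and let $a_1,a_2\geq0$ be not both zero. The product over primitive oriented free homotopy classes
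\[
\zeta_a(z)=\prod_{\mathfrak c}\Big(1-e^{-z(a_1\ell_{g_1}(\mathfrak c)+a_2\ell_{g_2}(\mathfrak c))}\Big),\qquad \re z\gg1,
\]
extends meromorphically to $\CC$, and as $z\to0$
\begin{equation}\label{eq:zeta}
\zeta_a(z)=\chi\,\frac{I_{12}\det(a_1Q_1+a_2Q_2)}{(a_1I_{11}+a_2I_{12})(a_1I_{12}+a_2I_{22})}\,z^{-\chi}\,(1+O(z)).
\end{equation}
In particular, the Ruelle zeta function $\zeta_F=\zeta_{(1/2,1/2)}$ of $F$ vanishes at zero to order exactly $-\chi$.
\end{Theorem}

\begin{Corollary}\label{cor:hyp}
Let $F$ be the thermostat of any solution of \eqref{eq:vortex}. Then the resonance at zero of $\Lie_F$ on $1$-forms in $\ker\iota_F$ is semisimple. If $\mathbf I=I_{12}/I_{11}$ and $\star_j$ is the Hodge star of $g_j$ on $H^1(M;\R)$, then
\[
\zeta_F(z)=-\frac{4\mathbf I}{(1+\mathbf I)^2}\det\Big(\frac{\star_1+\star_2}{2}\Big)(2\pi z)^{-\chi}(1+O(z)).
\]
\end{Corollary}

Semisimplicity and the order of vanishing were previously known for small $A$, and for generic time changes of the thermostat \cite[Theorem 1.5 and the comment after it]{CP25b}. For a single metric, that is, $a=(1,0)$, the order of vanishing is due to Fried \cite{Fri86} in constant curvature and to Dyatlov and Zworski \cite{DZ17} in general; see \cite{Had18,HT26} for surfaces with boundary and for twisted versions. In that case \eqref{eq:zeta} says that the leading coefficient, multiplied by $\mathrm{Area}(h)/\det Q_h$, does not depend on $h$. This is in the spirit of the invariance of the dynamical torsion of Chaubet and Dang \cite{CD24}.

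In general $F$ is not regular enough for microlocal methods. We get around this by showing that it is a factor of a $C^\infty$ Axiom A flow on an $\R^2$-bundle over $SM_g$ (Proposition \ref{prop:ext}). The idea of a smooth model of this kind comes from the work of Delarue, Monclair and Sanders on Anosov representations \cite{DMS25}. For hyperbolic metrics our model is the anti-de Sitter spacelike geodesic flow of Delarue, Guillarmou and Monclair \cite{DGM25}, and the meromorphic continuation is then already known \cite{DGM25,BLW26}. Thus Proposition \ref{prop:ext} also answers the question in \cite{CP25a} of how that flow is related to the quasi-Fuchsian one. Our analysis of resonant forms follows the general scheme of \cite{DZ17,CDDP22}. The new ingredient is that the incoming and outgoing sets are separating hypersurfaces, which yields explicit resonant states.

The plan of the paper is the following. Section \ref{sec:prelim} collects background, and Section \ref{sec:G} shows that $\mc G$ is a bijection. Theorem \ref{thm:main} is proved in Section \ref{sec:I}. Section \ref{sec:ext} constructs the Axiom A extension, and Section \ref{sec:zeta} proves Theorem \ref{thm:zeta} and Corollary \ref{cor:hyp}.

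\section{Preliminaries}\label{sec:prelim}

\subsection{The unit circle bundle in negative curvature}\label{ssec:geom}
Let $h$ be negatively curved, with geodesic flow $\phi_t$ on $\pi:SM_h\to M$. Let $\{\alpha,\beta,\psi\}$ be the coframe dual to $\{X,H,V\}$, so that $d\alpha=\psi\wedge\beta$. The curvatures $k^s,k^u>0$ of the horocycles are $C^{1,\nu}$ for all $\nu<1$ \cite{HK90}. The weak stable and weak unstable bundles are the kernels of
\[
\sigma^s=\psi+k^s\beta,\qquad \sigma^u=\psi-k^u\beta,
\]
and the Riccati equation is equivalent to
\begin{equation}\label{eq:riccati}
\Lie_X\sigma^s=k^s\sigma^s,\qquad \Lie_X\sigma^u=-k^u\sigma^u.
\end{equation}
The vector fields $H-k^sV$ and $H+k^uV$ generate the horocycle flows $n^s_x$ and $n^u_y$. There is $c>0$ such that, for $t\geq0$, $\phi_t$ contracts the parameter $x$ by at least $e^{-ct}$ and expands $y$ by at least $e^{ct}$.

Let $\Gamma=\pi_1(M)$. For every $h$ we identify the circle at infinity of $\widetilde M$ with $\partial\Gamma$; the visual distances of different metrics are H\"older equivalent. Let $\xi^\pm:S\widetilde M_h\to\partial\Gamma$ be the endpoint maps. In the angular coordinate on $\partial\Gamma$ given by one fibre of $S\widetilde M_h$, they are $C^1$ submersions, and $d\xi^+$, $d\xi^-$ are positive multiples of $\sigma^s$, $\sigma^u$. If $b_\xi$ is a Busemann function at $\xi$, then $\alpha=-db_\xi$ on the leaf $\{\xi^+=\xi\}$, and $\alpha=db_\xi$ on $\{\xi^-=\xi\}$. The map $\xi^-$ sends each stable horocycle based at $\xi$ homeomorphically onto $\partial\Gamma\setminus\{\xi\}$, and symmetrically for $\xi^+$.

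The form $d\alpha$ descends to an area form on the space $\mc O_h$ of oriented geodesics of $\widetilde M$. Seen as a measure on pairs of endpoints, this is the Liouville current $L_h$. Up to a universal constant, $\ell_h(\mathfrak c)$ is the intersection number of $L_h$ with $\mathfrak c$, and $\ell_h$ determines $[h]\in\mc N(M)$ \cite{Ota90,Cro90}.

\subsection{Codazzi tensors}\label{ssec:codazzi}
We use the following standard fact; see for instance \cite{Lab92}. Let $E$ be an endomorphism of $TM$ with $\det E>0$ and $d^\nabla E=0$, and let $h=g(E\bullet,E\bullet)$. The connection $E^{-1}\nabla E$ preserves $h$ and is torsion free. Hence
\begin{equation}\label{eq:LC}
\nabla^h=E^{-1}\nabla E,\qquad K_h=K_g/\det E.
\end{equation}

\begin{Theorem}[Trapani--Valli \cite{TV95}; see also {\cite[\S1.3]{Smi20}}]\label{thm:TV}
Let $h_1,h_2$ be negatively curved metrics on $M$. There is a unique smooth, positive, $h_1$-self-adjoint $b$ such that $d^{\nabla^{h_1}}b=0$ and $[h_1(b\bullet,b\bullet)]=[h_2]$.
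\end{Theorem}

In these references the theorem asserts that there is a unique one-harmonic diffeomorphism $f:(M,h_1)\to(M,h_2)$ isotopic to the identity. If $f^*h_2=h_1(b\bullet,b\bullet)$, one-harmonic means critical for $\int_M\tr b\,d\mathrm{vol}_{h_1}$. The Euler--Lagrange equation is $\mathrm{div}\,b=d\tr b$, which on a surface is the Codazzi equation.

\subsection{Resonances of open systems}\label{ssec:open}
Let $Y$ be a smooth, complete, non-vanishing vector field on a manifold $\Y$. Let $\Lambda_+$ (resp.\ $\Lambda_-$) be the set of points whose backward (resp.\ forward) orbit is relatively compact. Assume that $\Lambda=\Lambda_+\cap\Lambda_-$ is a compact hyperbolic set, and that there is a smooth proper function $\rho$, bounded below, with $Y^2\rho>0$ outside a compact set. Large regular sublevel sets of $\rho$ are then strictly convex, and an orbit leaving one of them never returns. So the results of Dyatlov and Guillarmou \cite{DG16} apply to each of these sets, compatibly.

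Let $E_\pm^*\subset T^*\Y|_{\Lambda_\pm}$ be the extended dual unstable and stable bundles of \cite{DG16}. Let $\mc D'_\pm$ be the space of distributional sections supported in $\Lambda_\pm$ with wavefront set in $E^*_\pm$. The product of an element of $\mc D'_+$ and an element of $\mc D'_-$ is well defined and compactly supported, and it obeys the Leibniz rule.

Let $P$ be a first order operator on a vector bundle over $\Y$ with $P(fu)=(Yf)u+fPu$. The following facts are \cite[Theorems 1, 2 and 4]{DG16}, together with the bound on the wavefront set of the resolvent proved there.
\begin{enumerate}[label=(R\arabic*),topsep=4pt,itemsep=4pt]
\item The resolvent $R(z)=\int_0^\infty e^{-t(P+z)}dt$ extends meromorphically to $\CC$. It maps $C_c^\infty$ to sections with wavefront set in $E_+^*$, it maps $\mc D'_+$ to itself, and $(P+z)R(z)=\Id$.
\item Its polar part at $z_0$ is $\sum_{j\geq1}(-P-z_0)^{j-1}\Pi\,(z-z_0)^{-j}$, where $\Pi$ is a finite rank projector onto the generalized kernel of $P+z_0$ in $\mc D'_+$. The transpose of $\Pi$ projects onto the generalized kernel of the transposed operator in $\mc D'_-$. In particular these two kernels are in perfect duality.
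\item The function
\[
d(z)=\exp\Big(-\sum_\gamma\frac{T_\gamma^\sharp}{T_\gamma}\,\frac{e^{-zT_\gamma}\tr(e^{-T_\gamma P}|_\gamma)}{|\det(\Id-\mc P_\gamma)|}\Big)
\]
extends to an entire function, which vanishes at $z_0$ to order $\mathrm{rank}\,\Pi$. The sum is over closed orbits, with period $T_\gamma$, primitive period $T^\sharp_\gamma$ and linearized Poincar\'e map $\mc P_\gamma$, and the trace is taken on a fibre over $\gamma$.
\end{enumerate}

\section{The bijection $\mc G$}\label{sec:G}

\begin{Proposition}\label{prop:G}
The map $\mc G$ is well defined and bijective.
\end{Proposition}

\begin{proof}
Let $(g,B)$ be a Codazzi pair. By \eqref{eq:LC},
\begin{equation}\label{eq:curv}
K_{g_1}=K_g/\det(\Id+B)<0,\qquad K_{g_2}=K_g/\det(\Id-B)<0.
\end{equation}
The endomorphism $b=(\Id+B)^{-1}(\Id-B)$ is positive and $g_1$-self-adjoint, and $g_2=g_1(b\bullet,b\bullet)$. By \eqref{eq:LC} again, $d^{\nabla^{g_1}}b=(\Id+B)^{-1}d^\nabla(\Id-B)=0$.

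Conversely, let $g_1$ be negatively curved and let $b$ be a positive self-adjoint Codazzi tensor of $g_1$. Set
\[
E=\tfrac12(\Id+b),\qquad g=g_1(E\bullet,E\bullet),\qquad B=(\Id+b)^{-1}(\Id-b).
\]
Then $B$ is $g$-self-adjoint with eigenvalues in $(-1,1)$. Moreover $K_g=K_{g_1}/\det E<0$ and $d^\nabla B=\frac12E^{-1}d^{\nabla^{g_1}}(\Id-b)=0$. The two constructions are mutually inverse and commute with diffeomorphisms. By Theorem \ref{thm:TV}, for each $g_1$ the map $b\mapsto[g_2]$ is a bijection onto $\mc N(M)$, and the claim follows.
\end{proof}

\section{The conjugacies and proof of Theorem \ref{thm:main}}\label{sec:I}

Fix a Codazzi pair and write $SM=SM_g$. Let $\alpha_j,\beta_j,\psi_j$ be the pull-backs by $\I_j$ of the coframe of $g_j$. Put $\sigma_1=\I_1^*\sigma^s$, $\sigma_2=\I_2^*\sigma^u$ and $f_j=\alpha_j(F)$.

\begin{Lemma}\label{lem:transverse}
We have $\ker\sigma_1\cap\ker\sigma_2=\R F$. Moreover $f_1,f_2>0$ and $f_1+f_2=2$.
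\end{Lemma}

\begin{proof}
The map $\I_j$ is a fibrewise oriented isometry. By \eqref{eq:LC} it intertwines the Levi-Civita connections, so $\psi_j=\psi$. For $Z\in T_vSM$ we have
\[
\alpha_{1,2}(Z)=g\big(v,(\Id\pm B)d\pi Z\big),\qquad \beta_{1,2}(Z)=g\big(iv,(\Id\pm B)d\pi Z\big).
\]
Thus $\alpha_1+\alpha_2=2\alpha$, which gives $f_1+f_2=2$, and
\[
\sigma_1=\psi+k_1\big(-\lambda\alpha+(1+\tau)\beta\big),\qquad \sigma_2=\psi-k_2\big(\lambda\alpha+(1-\tau)\beta\big).
\]
These forms are independent, since both equal $1$ on $V$ while $\sigma_1(H)>0>\sigma_2(H)$. If $\Delta$ is the denominator in \eqref{eq:F}, then
\[
\psi(F)=2k_1k_2\lambda/\Delta,\qquad \beta_1(F)=-2k_2\lambda/\Delta,\qquad\beta_2(F)=2k_1\lambda/\Delta,
\]
so $\sigma_1(F)=\sigma_2(F)=0$.

Let $t=(k_1-k_2)/(k_1+k_2)\in(-1,1)$. The equation $(\sigma_1-\sigma_2)(F)=0$ says that $(\Id+tB)d\pi F$ is orthogonal to $iv$. Hence $d\pi F=c(\Id+tB)^{-1}v$, and $c>0$ because $\alpha(F)=1$. Therefore
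\[
f_{1,2}=c\,g\big(v,(\Id\pm B)(\Id+tB)^{-1}v\big)>0,
\]
since a product of commuting positive operators is positive.
\end{proof}

Let $\varphi_t$ be the flow of $F$, let $\phi^j_t$ be the geodesic flow of $g_j$, and set
\[
T_j(v,t)=\int_0^tf_j(\varphi_rv)\,dr .
\]
We lift everything to $\widetilde M$, and write $\xi_j^\pm$ for the endpoint maps of $g_j$. By Lemma \ref{lem:transverse}, the maps $\xi_F^+=\xi_1^+\circ\I_1$ and $\xi_F^-=\xi_2^-\circ\I_2$ are constant along the orbits of $F$.

\begin{Lemma}\label{lem:theta}
There are H\"older functions $x_0,y_0$ on $SM$ such that the geodesics through
\[
\Theta_1(v)=n^s_{x_0(v)}\I_1v,\qquad \Theta_2(v)=n^u_{y_0(v)}\I_2v
\]
both have endpoints $\xi_F^\pm(v)$. The maps $\Theta_j:SM\to SM_{g_j}$ are bi-H\"older homeomorphisms, and
\begin{equation}\label{eq:theta}
\Theta_j(\varphi_tv)=\phi^j_{T_j(v,t)}\Theta_j(v).
\end{equation}
\end{Lemma}

\begin{proof}
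The curve $t\mapsto\pi\varphi_tv$ has bounded speed, and the $g_1$-Busemann function at $\xi_F^+(v)$ decreases along it at the rate $f_1\geq\min f_1>0$. So it is a quasi-geodesic, and by the Morse lemma its forward endpoint is $\xi_F^+(v)$. The same argument with $g_2$ shows that its backward endpoint is $\xi_F^-(v)$. In particular $\xi_F^+(v)\neq\xi_F^-(v)$.

There is therefore a unique $x_0(v)$ with $\xi_1^-(n^s_{x_0(v)}\I_1v)=\xi_F^-(v)$. The function $x_0$ is H\"older and $\Gamma$-invariant, hence bounded. The two sides of \eqref{eq:theta} for $j=1$ have the same endpoints and lie on the same stable horocycle, so they are equal.

The map $\Theta_1\circ\I_1^{-1}$ preserves each stable horocycle $\mc H\cong\R$ and moves its points by a bounded amount. The tangent line of $\I_1^{-1}\mc H$ is $\ker\sigma_1\cap\ker\alpha_1$, and $\sigma_2$ does not vanish on it by Lemma \ref{lem:transverse}. So $\xi_F^-$ restricts to a local $C^1$ diffeomorphism on $\I_1^{-1}\mc H$, for the angular coordinate of $g_2$. It follows that $\Theta_1\circ\I_1^{-1}$ is locally injective on $\mc H$, hence bijective, and that $\Theta_1^{-1}$ is H\"older. The case $j=2$ is symmetric.
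\end{proof}

By \eqref{eq:theta}, the finite measures
\[
\mu_j:=f_j^{-1}\,(\Theta_j^{-1})_*m_{g_j}
\]
are $F$-invariant and ergodic. If the orbits of $F$ in $S\widetilde M$ are labelled by their endpoints, then $\mu_j=L_{g_j}\times dt$.

\subsection{Proof of Theorem \ref{thm:main}}
The first assertion is Proposition \ref{prop:G}, and $F$ is as regular as $k_1$ and $k_2$.

Write $d\xi_1^+=W\sigma^s$ on $S\widetilde M_{g_1}$, with $W>0$ continuous. For $v_1,v_1'$ on a common weak stable leaf, the ratio $W(v_1)/W(v_1')$ is invariant under $\Gamma$. Hence $W(\I_1v)/W(\Theta_1v)$ is bounded above and below. Since $\xi_F^+\circ\varphi_t=\xi_F^+$, equations \eqref{eq:riccati} and \eqref{eq:theta} give, for $t\geq0$,
\[
\frac{\varphi_t^*\sigma_1}{\sigma_1}(v)=\frac{W(\I_1v)}{W(\I_1\varphi_tv)}\asymp\frac{W(\Theta_1v)}{W(\Theta_1\varphi_tv)}=\exp\int_0^{T_1(v,t)}k^s(\phi^1_r\Theta_1v)\,dr\geq e^{ct}.
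\]
Symmetrically, $\varphi_t^*\sigma_2/\sigma_2\leq Ce^{-ct}$. So on $TSM/\R F$ the flow contracts $\ker\sigma_1/\R F$ and expands $\ker\sigma_2/\R F$. Hyperbolicity on this quotient implies the Anosov property \cite[Proposition 5.1]{Woj00}. The weak stable and unstable bundles are $\ker\sigma_1$ and $\ker\sigma_2$, which proves Items a and b.

By \eqref{eq:curv}, both metrics are hyperbolic exactly when $\tr B=0$ and $K_g=-1-\det B$. A trace-free $B$ has the form $g(B\bullet,\bullet)=\re A$ with $|A|_g^2=-\det B$, and it is Codazzi exactly when $A$ is holomorphic. In that case $k_1=k_2=1$ and $\lambda(v)=\im A(v,v)$. This is Item c.

The vectors $\I_1v$ and $\Theta_1v$ are forward asymptotic, and $m_{g_1}$ is ergodic. So the forward $F$-orbit of Lebesgue almost every $v$ equidistributes to the normalization of $\mu_1$. Likewise almost every backward orbit equidistributes to the normalization of $\mu_2$. An absolutely continuous invariant probability measure must equal both, so its existence gives $L_{g_2}=cL_{g_1}$. Then $\ell_{g_2}=c\,\ell_{g_1}$, and $[g_2]=[c^2g_1]$ by \S\ref{ssec:geom}. Next, if $[g_2]=[c^2g_1]$, the uniqueness in Theorem \ref{thm:TV} gives $b=c\,\Id$, so $B$ is a constant multiple of $\Id$. Finally, for such $B$ we have $\lambda=0$ and $F=X$, which preserves $m_g$. This proves Item d.

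Each $\Theta_j$ is an orbit equivalence, and $\pi\circ\Theta_j$ is homotopic to $\pi$. Hence $\mathfrak c$ contains the projection of exactly one closed orbit $\gamma$, and $\int_\gamma f_j=\ell_{g_j}(\mathfrak c)$ by \eqref{eq:theta}. Item e follows from $f_1+f_2=2$.\qed

\medskip
The invariants in Theorem \ref{thm:zeta} can be read off from $F$.

\begin{Lemma}\label{lem:IQ}
We have $\int f_i\,d\mu_j=I(g_j,g_i)$. For a closed real $1$-form $\theta$ on $M$,
\[
\lim_{T\to\infty}\frac1{2T}\int_{SM}\Big(\int_0^T\pi^*\theta(F)\circ\varphi_t\,dt\Big)^2d\mu_j=Q_j(\theta,\theta).
\]
\end{Lemma}

\begin{proof}
Consider the $g_j$-geodesic segment of length $T_j(v,t)$ issuing from $\Theta_jv$. By Lemma \ref{lem:theta}, the $g_i$-distance between its ends is $T_i(v,t)+O(1)$. By the ergodic theorem, $T_i/T_j$ tends $\mu_j$-almost everywhere to $\int f_i\,d\mu_j/\int f_j\,d\mu_j$. The denominator is the mass of $m_{g_j}$, and the first claim follows.

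By \eqref{eq:theta}, $(\varphi_t,\mu_j)$ and $(\phi_t^j,m_{g_j})$ are suspensions, with H\"older roof functions, of the same subshift with the same unnormalized Gibbs measure. The observables defined by $\theta$ induce cohomologous functions on the subshift. For the product of the Gibbs measure with $dt$, the asymptotic variance of an observable of mean zero equals that of the induced function, whatever the roof \cite{MT04,MT12}. This gives the second claim.
\end{proof}

\section{The Axiom A extension}\label{sec:ext}

Consider the open set
\[
\mc Z=\{(v_1,v_2)\in S\widetilde M_{g_1}\times S\widetilde M_{g_2}\mid \xi_1^+(v_1)\neq\xi_2^-(v_2)\}.
\]
The group $\Gamma$ acts on it diagonally, and $\R$ acts by $(\phi^1_r,\phi^2_{-r})$. Let $\Y=\mc Z/(\Gamma\times\R)$. Let $\Phi_t$ be the flow on $\Y$ induced by $(\phi^1_t,\phi^2_t)$, and let $Y$ be its generator.

\begin{Proposition}\label{prop:ext}
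The space $\Y$ is a $C^\infty$ manifold of dimension five, and $Y$ satisfies the assumptions of \S\ref{ssec:open}. There is a $C^1$ diffeomorphism
\[
(\varpi,x,y):\Y\to SM\times\R^2\qquad\text{with}\qquad\varpi\circ\Phi_t=\varphi_t\circ\varpi,
\]
which is $C^\infty$ if $g_1$ and $g_2$ are hyperbolic. In these coordinates
\[
\Lambda_+=\{x=x_0\}=\{\xi_1^-=\xi_2^-\},\qquad\Lambda_-=\{y=y_0\}=\{\xi_1^+=\xi_2^+\}.
\]
In particular $\varpi:\Lambda\to SM$ is a time-preserving conjugacy.
\end{Proposition}

\begin{proof}
Define a $\Gamma$-equivariant $C^1$ map $\Psi:S\widetilde M\times\R^3\to\mc Z$ by
\[
\Psi(v,x,y,r)=(\phi^1_rn^s_x\I_1v,\ \phi^2_{-r}n^u_y\I_2v).
\]
Let $(v_1,v_2)\in\mc Z$. By Lemma \ref{lem:theta}, exactly one orbit of $F$ has forward endpoint $\xi_1^+(v_1)$ and backward endpoint $\xi_2^-(v_2)$. For $v$ on this orbit we can write uniquely $v_1=\phi^1_{r_1}n^s_x\I_1v$ and $v_2=\phi^2_{r_2}n^u_y\I_2v$. Replacing $v$ by $\varphi_tv$ lowers $r_1+r_2$ by $T_1+T_2=2t$, so exactly one $v$ has $r_1+r_2=0$. Thus $\Psi$ is bijective.

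Suppose that $d\Psi(\dot v,\dot x,\dot y,\dot r)=0$. Applying $d\xi_1^+$ and $d\xi_2^-$ gives $\dot v=cF$ for some $c$. Applying the two Busemann functions gives $cf_1+\dot r=cf_2-\dot r=0$. So $c=\dot r=0$, and then $\dot x=\dot y=0$. Hence $\Psi$ is a $C^1$ diffeomorphism, and it is $C^\infty$ in the hyperbolic case. It follows that the smooth action of $\Gamma\times\R$ on $\mc Z$ is free and proper. So $\Y$ is a smooth manifold, and $\Psi|_{r=0}$ provides the coordinates.

On the slice $\{r=0\}$, the map $\Phi_t$ acts as $(\phi^1_{T_1(v,t)},\phi^2_{T_2(v,t)})$, where $T_j\geq t\min f_j$ for $t\ge0$. So $\Phi_t$ covers $\varphi_t$, and by \eqref{eq:theta} it contracts $|x-x_0|$ and expands $|y-y_0|$ at a uniform exponential rate. This identifies $\Lambda_\pm$. It also shows that $\Lambda$ is hyperbolic, its stable and unstable bundles being the sums of those of the two geodesic flows.

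Finally, let $\delta=|x-x_0|+|y-y_0|$, and take $T$ so large that $\delta\circ\Phi_T+\delta\circ\Phi_{-T}\geq3\delta$. Choose a smooth $\delta'$ with $|\delta'-\delta|\leq1$, and set $\rho=\int_{-T}^T(T-|t|)\,\delta'\circ\Phi_t\,dt$. Then $\rho$ is proper and bounded below, and
\[
Y^2\rho=\delta'\circ\Phi_T+\delta'\circ\Phi_{-T}-2\delta'\geq\delta-4.\qedhere
\]
\end{proof}

\begin{Remark}
For hyperbolic metrics, identify each $S\widetilde M_{g_j}$ with $G=\mathrm{PSL}(2,\R)$, so that $\phi_t$ is right multiplication by $a_t=\mathrm{diag}(e^{t/2},e^{-t/2})$. Let $w\in G$ satisfy $wa_t=a_{-t}w$. Sending $(v_1,v_2)$ to the curve $t\mapsto v_1a_{2t}wv_2^{-1}$ identifies $(G\times G)/\R$ with the space of unit speed spacelike geodesics of $\mathrm{AdS}_3=G$. Then $\Lambda$ consists of the geodesics with both ends on the limit curve, so it is the basic set of the flow of \cite{DGM25}. Thus, on an invariant neighbourhood of its basic set, that flow fibres smoothly over the quasi-Fuchsian thermostat, with fibre $\R^2$, and the basic set is a H\"older section.
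\end{Remark}

\section{The zeta function at zero}\label{sec:zeta}

Choose a smooth section of the principal $\R$-bundle $\mc Z/\Gamma\to\Y$, and let $\eta_j$ be the pull-back by this section of the contact form of $g_j$. Another section changes $\eta_j$ by an exact form. The forms
\[
\eta=\tfrac12(\eta_1+\eta_2),\qquad\omega_j=d\eta_j
\]
do not depend on the section, and $\eta(Y)=1$, $\iota_Y\omega_j=0$. Comparing with the section $\{r=0\}$ shows that $\eta_j(Y)-f_j\circ\varpi$ is the $Y$-derivative of a $C^1$ function. We orient $\Y$ by $\eta\wedge\omega_1\wedge\omega_2$, and we regard $\mu_j$ as a measure on $\Lambda$.

Let $\Omega_0^k$ be the bundle of $k$-forms in $\ker\iota_Y$. We will often use that $\Omega_0^5=0$. Locally $\Y=\R\times\mc O_{g_1}\times\mc O_{g_2}$ with $Y=\partial_t$. This gives a smooth bigrading $\Omega_0^k=\bigoplus_{p+q=k}\Omega^{p,q}$ with $0\leq p,q\leq2$, which is preserved by $\Lie=\Lie_Y$. The forms $\omega_1$ and $\omega_2$ have bidegrees $(2,0)$ and $(0,2)$. The operator
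\[
D=d-\eta\wedge\Lie
\]
preserves $\ker\iota_Y$ and commutes with $\Lie$. It splits as $D'+D''$, with bidegrees $(1,0)$ and $(0,1)$.

Let $C^{p,q}$ and $C^k$ be the generalized kernels of $\Lie$ in $\mc D'_+(\Omega^{p,q})$ and $\mc D_+'(\Omega_0^k)$. A subscript $*$ indicates the corresponding objects in $\mc D'_-$. By (R2), the pairing
\[
\langle u,u_*\rangle=\int_\Y\eta\wedge u\wedge u_*
\]
puts $C^{p,q}$ and $C_*^{2-p,2-q}$ in perfect duality. By Stokes' theorem, $\langle\Lie u,u_*\rangle=-\langle u,\Lie u_*\rangle$ and $\langle Du,u_*\rangle=\pm\langle u,Du_*\rangle$.

\subsection{Resonant forms of degree different from two}

\begin{Lemma}\label{lem:dims}
If $p$ and $q$ are both even, then $C^{p,q}=0$. If $p+q$ is odd, then $\dim C^{p,q}=1$.
\end{Lemma}

\begin{proof}
The eigenvalues of $\mc P_\gamma$ are $J_1^{\pm1}$ and $J_2^{\pm1}$, where $J_j\geq e^{cT_\gamma}$ is the unstable multiplier of the corresponding closed geodesic of $g_j$. By (R3), $\dim C^{p,q}$ is the residue at $z=0$ of $\sum_\gamma T_\gamma^\sharp e^{-zT_\gamma}N_p(J_1)N_q(J_2)$, where
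\[
N_0(J)=N_2(J)=\frac{J^{-1}}{(1-J^{-1})^2},\qquad N_1(J)=\frac{1+J^{-2}}{(1-J^{-1})^2}.
\]
The numbers $-\log J_j$ are the periods of a H\"older potential on the basic set $\Lambda$. Its pressure is zero, because this holds for the geodesic flow of $g_j$ and is unaffected by a time change. Hence $\sum_\gamma T^\sharp_\gamma e^{-zT_\gamma}J_j^{-1}$ converges for $\re z>0$ and has a simple pole of residue one at $0$ \cite[Chapters 6 and 9]{PP90}. Terms with a further factor $O(J_1^{-1}+J_2^{-1})$ converge for $\re z>-c$ and do not contribute.
\end{proof}

Let $\one_+$ and $\one_-$ be the indicator functions of the invariant sets $\{x>x_0\}$ and $\{y>y_0\}$, and put
\[
e=d\one_+,\qquad e_*=d\one_-.
\]

\begin{Lemma}\label{lem:e}
We have $e\in C^1$ and $e_*\in C^1_*$. For every smooth $1$-form $\theta$ on $\Y$,
\begin{equation}\label{eq:ee}
\int_\Y\theta\wedge\omega_j\wedge e\wedge e_*=\int_\Lambda\theta(Y)\,d\mu_j .
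\end{equation}
\end{Lemma}

\begin{proof}
Clearly $e$ is supported in $\Lambda_+$ and is annihilated by $\iota_Y$ and $\Lie$. Let $\vartheta$ be a smooth function equal to $\one_+$ where $|x-x_0|\geq1$, and let $O\subset\Y$ be open and relatively compact. On the backward flow-out of $O$ the coordinate $y$ is bounded, so there $Y\vartheta$ agrees with some $f\in C_c^\infty(\Y)$. For $z>0$ we have on $O$
\[
R(z)f=\vartheta-z\int_0^\infty e^{-zt}\,\vartheta\circ\Phi_{-t}\,dt.
\]
As $z\to0$, this converges boundedly to $\vartheta-\one_+$ off the null set $\Lambda_+$. Since $C^0=0$, the resolvent on functions is regular at $0$. So $\one_+=\vartheta-R(0)f$ on $O$, and by (R1) its wavefront set lies in $E_+^*$. The case of $e_*$ is symmetric.

Near a point of $\Lambda$ use the $C^1$ coordinates $(t,x_1,y_1,x_2,y_2)$, where $x_j$ and $y_j$ are $\xi_j^-$ and $\xi_j^+$ in the angular coordinate of $g_j$. The two angular coordinates are related by an increasing homeomorphism $\mathfrak h$. We have $\sigma^u(H-k^sV)<0<\sigma^s(H+k^uV)$ and $\sigma^u\wedge\sigma^s=(k^s+k^u)d\alpha$. Therefore
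\[
\one_+=\one_{\{x_2>\mathfrak h(x_1)\}},\qquad\one_-=\one_{\{y_2>\mathfrak h(y_1)\}},\qquad\omega_j=\varrho_j\,dx_j\wedge dy_j,
\]
where $\varrho_j>0$ is the density of $L_{g_j}$.

As $\one_-$ is monotone in each variable, the coefficients of $e_*$ are measures. They are products of a measure in $(y_1,y_2)$ with Lebesgue measure in $(t,x_1,x_2)$, so they give no mass to $\Lambda_+$. Mollifying $\one_+$ in a smooth chart, we see that the product $\one_+e_*$ defined by wavefront sets is the usual product of a function and a measure. Its exterior derivative $e\wedge e_*$ is therefore the tensor product of $e$ and $e_*$ in our coordinates. (All these currents have order zero, so $C^1$ coordinates may be used.) Thus $\omega_1\wedge e\wedge e_*$ and $\omega_2\wedge e\wedge e_*$ are $dx_1\wedge dy_1\wedge dx_2\wedge dy_2$ multiplied respectively by
\[
\varrho_1\,\delta(x_2-\mathfrak hx_1)\,\delta(y_2-\mathfrak hy_1)\quad\text{and}\quad\varrho_2\,\delta(x_1-\mathfrak h^{-1}x_2)\,\delta(y_1-\mathfrak h^{-1}y_2).
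\]
Since $\mu_j=L_{g_j}\times dt$, this is \eqref{eq:ee}.
\end{proof}

Together with Lemma \ref{lem:IQ}, this gives
\begin{equation}\label{eq:Iij}
\int_\Y\eta_i\wedge\omega_j\wedge e\wedge e_*=I_{ji},
\end{equation}
and Stokes' theorem recovers the symmetry $I_{12}=I_{21}$.

Write $e=e'+e''$ with $e'\in C^{1,0}$ and $e''\in C^{0,1}$. By \eqref{eq:ee}, the currents $\omega_2\wedge e=\omega_2\wedge e'$ and $\omega_1\wedge e=\omega_1\wedge e''$ are non-zero. So they span $C^3$, while $e'$ and $e''$ span $C^1$. Set
\[
\kappa=de'=-de''\in C^2=C^{1,1}.
\]
Then $\kappa\neq0$. Indeed, if $e'$ were closed, it would be locally invariant along the factor $\mc O_{g_2}$. Its support would then contain a plaque in that direction, and $\Lambda_+$ contains none.

The same statements hold for $e_*$. By duality we obtain
\begin{equation}\label{eq:ranks}
DC^1=\CC\kappa,\qquad\ker D|_{C^2}=\ker D'|_{C^2}=\kappa_*^\perp,\qquad \ker D|_{C_*^2}=\kappa^\perp .
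\end{equation}

\subsection{Resonant $2$-forms}
Since $\chi\neq0$, we have $H^1(\Y)=H^1(SM)=H^1(M)$. Let $\theta$ be a smooth closed $1$-form on $\Y$. By Stokes' theorem,
\[
\langle\theta(Y)e,\omega_j\wedge e_*\rangle=\int_\Y\theta\wedge d\eta_j\wedge e\wedge e_*=0 .
\]
So $\theta(Y)e$ annihilates $C^3_*$, and by (R2) the limit $w_\theta=\lim_{z\to0}R(z)(\theta(Y)e)$ exists in $\mc D'_+(\Omega_0^1)$. It solves $\Lie w_\theta=\theta(Y)e$. Consequently
\[
u_\theta:=\theta\wedge e-dw_\theta
\]
is closed and lies in $\ker\iota_Y$, so $u_\theta\in C^2$. Using another solution $w_\theta\in\mc D'_+(\Omega^1_0)$ changes $u_\theta$ by a multiple of $\kappa$. For $\theta=df$ one may use $fe$, which gives $u_\theta=0$. So modulo $\kappa$ the current $u_\theta$ depends only on the class of $\theta$. Define $u_{\theta*}=\theta\wedge e_*-dw_{\theta*}$ in the same way, with $\Lie w_{\theta*}=\theta(Y)e_*$.

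If $w\in\mc D'_\pm(\Omega_0^1)$ and $u\in\mc D'_\mp(\Omega_0^2)$ is closed, then
\begin{equation}\label{eq:stokes}
\int_\Y\eta_j\wedge dw\wedge u=\int_\Y\omega_j\wedge w\wedge u=0 .
\end{equation}
In particular $\langle\kappa,u_{\theta*}\rangle=0$, and the integral in the next lemma depends only on cohomology classes.

\begin{Lemma}\label{lem:Q}
For closed $\theta,\theta'$ we have $\int_\Y\eta_j\wedge u_\theta\wedge u_{\theta'*}=Q_j(\theta,\theta')$.
\end{Lemma}

\begin{proof}
Call the integral $S_j(\theta,\theta')$. For real $\theta$, we use \eqref{eq:stokes}, then $\theta\wedge\theta=0$, and then Stokes' theorem:
\[
S_j(\theta,\theta)=\int\eta_j\wedge u_\theta\wedge\theta\wedge e_*=-\int\eta_j\wedge dw_\theta\wedge\theta\wedge e_*=\int\theta\wedge\omega_j\wedge w_\theta\wedge e_* .
\]
By \eqref{eq:ee} and the invariance of $e$,
\[
\int\theta\wedge\omega_j\wedge R(z)(\theta(Y)e)\wedge e_*=\int_0^\infty e^{-zt}\int_\Lambda\theta(Y)\cdot\theta(Y)\circ\Phi_{-t}\,d\mu_j\,dt
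\]
for $\re z\gg1$, and hence for $\re z>0$. Integrating by parts twice, the right-hand side becomes
\[
\frac{z^2}2\int_0^\infty e^{-zT}\int_\Lambda\Big(\int_0^T\theta(Y)\circ\Phi_t\,dt\Big)^2d\mu_j\,dT .
\]
By Lemma \ref{lem:IQ} this tends to $Q_j(\theta,\theta)$ as $z\to0^+$.

It remains to see that $S_j$ is symmetric. The flip $\mc J(v_1,v_2)=(-v_1,-v_2)$ induces an involution of the open set $\{\xi_1^-\neq\xi_2^+\}\subset\Y$, which contains $\Lambda_\pm$. It reverses $Y$, so it exchanges $\mc D'_+$ and $\mc D'_-$. It changes the signs of $\eta$, $\omega_1$ and $\omega_2$, so it reverses the orientation. The form $\mc J^*\eta_j+\eta_j$ is exact. So is $\mc J^*\theta-\theta$, because $\theta$ is exact on $\mc Z/\R$, where $\mc J$ commutes with $\Gamma$.

Now $\mc J^*e$ is a closed element of $C^1_*$, so $\mc J^*e=ce_*$ and $\mc J^*e_*=c^{-1}e$ for some $c\neq0$. It follows that $\mc J^*u_\theta=cu_{\theta*}$ modulo $\kappa_*$, and $\mc J^*u_{\theta'*}=c^{-1}u_{\theta'}$ modulo $\kappa$. Hence
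\[
S_j(\theta,\theta')=-\int\mc J^*(\eta_j\wedge u_\theta\wedge u_{\theta'*})=\int\eta_j\wedge u_{\theta*}\wedge u_{\theta'}=S_j(\theta',\theta).\qedhere
\]
\end{proof}

Fix closed forms $\theta_1,\dots,\theta_{2-\chi}$ representing a basis of $H^1(M;\mathbb Z)$. Let $U$ and $U_*$ be the spans of the $u_{\theta_l}$ and of the $u_{\theta_l*}$. By Lemma \ref{lem:Q}, the pairing between them has the positive definite matrix $\frac12(Q_1+Q_2)$.

\begin{Lemma}\label{lem:closed}
The space of closed elements of $C^2$ is $U\oplus\CC\kappa$.
\end{Lemma}

\begin{proof}
The sum is direct because $\kappa$ annihilates $U_*$. Consider the cohomology of $\Y\cong SM\times\R^2$ with supports in closed sets on which $x$ is bounded. It can be computed with smooth forms or with currents. By the Thom isomorphism for the coordinate $x$, it is the free $H^*(\Y)$-module generated by $[e]$. So for closed $u\in C^2$ there is $u'\in U$ with $u-u'=dw$, where $w$ is a current with support of this kind.

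As in \cite[Lemma 2.1]{DZ17}, we may take $w$ with wavefront set in $E_+^*$. Indeed, let $G$ be a parametrix of a Hodge Laplacian, with kernel supported close to the diagonal, and let $w_1=d^*G(u-u')$. By elliptic regularity $u-u'-dw_1$ is smooth. It is exact with the given supports, so it has a smooth primitive with such support, and we add this primitive to $w_1$.

Let $u_*\in C_*^2$ satisfy $Du_*=0$. Then $d(\eta\wedge u_*)=d\eta\wedge u_*$, which lies in $C_*^4=0$. The support of $w$ meets $\Lambda_-$ in a compact set, so Stokes' theorem gives $\langle dw,u_*\rangle=0$. By \eqref{eq:ranks}, $u-u'\in\CC\kappa$.
\end{proof}

\begin{Proposition}\label{prop:C2}
We have $\ker D|_{C^2}=U\oplus\CC\kappa$, and so $\dim C^2=4-\chi$.
\end{Proposition}

\begin{proof}
Write $\ker D|_{C^2}=U\oplus Z$, where $Z=\ker D\cap U_*^\perp$. The operator $\Lie$ preserves $Z$ and is nilpotent on it. Its kernel in $Z$ consists of closed forms, so it is $\CC\kappa$ by Lemma \ref{lem:closed}. If $Z\neq\CC\kappa$, there is therefore $u\in Z$ with $\Lie u=\kappa$, and then $du=\eta\wedge\kappa$. Since $d\eta\wedge e'=\frac12\omega_2\wedge e$, the current
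\[
\hat u=u+\eta\wedge e'-\tfrac12\eta_2\wedge e
\]
is closed. We pair it with $\omega_1\wedge e_*=d(\eta_1\wedge e_*)$. We have $u\wedge\omega_1\wedge e_*=0$ because $\Omega_0^5=0$, and $e'\wedge\omega_1=0$ by bidegree. So \eqref{eq:Iij} gives
\[
0=\int_\Y\hat u\wedge\omega_1\wedge e_*=-\tfrac12I_{12},
\]
which is false. Thus $Z=\CC\kappa$. The dimension of $C^2$ follows from \eqref{eq:ranks}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zeta}}
All quantities in the theorem depend only on $[g_1]$ and $[g_2]$. By Theorem \ref{thm:main} we may thus assume that the metrics come from a Codazzi pair. For $s\in\CC^2$ put
\[
\eta_s=s_1\eta_1+s_2\eta_2,\qquad P_s=\Lie+\eta_s(Y).
\]
Let $R(z,s)$ and $d_{p,q}(z,s)$ be the resolvent and the function (R3) of $P_s$ on $\Omega^{p,q}$. Fix $\varepsilon>0$ such that the functions $d_{p,q}(z,0)$ have no zeros in $0<|z|\leq\varepsilon$. For small $s$, let $C^{p,q}(s)$ be the sum over $|z_0|<\varepsilon$ of the generalized kernels of $P_s+z_0$ in $\mc D'_+(\Omega^{p,q})$. We call a family in $\mc D'_+$ holomorphic if its pairing with each element of $\mc D'_-$ is holomorphic.

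\begin{Lemma}\label{lem:pert}
The functions $d_{p,q}$ are entire on $\CC^3$. Near $s=0$, the spaces $C^{p,q}(s)$ have holomorphic bases, and $d_{p,q}(0,s)$ is the product of $\det P_s|_{C^{p,q}(s)}$ and a non-vanishing holomorphic function.
\end{Lemma}

\begin{proof}
The function $d_{p,q}$ is entire in $z$ for each $s$. Over any bounded set of $s$, it is jointly holomorphic for $\re z\gg1$. By Hartogs' lemma \cite[Lemma 2.2.11]{Hor90} it is entire.

The same argument applies to $d_{p,q}(z,s)\langle R(z,s)w,u_*\rangle$, for $w\in C_c^\infty$ and $u_*\in\mc D'_-$. This function is entire in $z$ by (R2) and (R3). It is jointly holomorphic for $\re z\gg1$, because the integral defining $R(z,s)w$ then converges in $C^k$, for any given $k$, near the fixed compact set where the supports meet.

By Rouch\'e's theorem $\dim C^{p,q}(s)$ is constant near $s=0$. Applying the projector $\frac1{2\pi i}\oint_{|z|=\varepsilon}R(z,s)\,dz$ to suitable fixed test forms then gives a holomorphic basis. The pairing of $C^{p,q}(s)$ with $C_*^{2-p,2-q}$ remains perfect for small $s$, so $P_s$ has a holomorphic matrix in this basis. By (R3), $\det(z+P_s|_{C^{p,q}(s)})$ is the Weierstrass polynomial of $d_{p,q}$ at the origin.
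\end{proof}

By Lemma \ref{lem:dims}, $P_s$ acts by a scalar $\lambda_1(s)$ on $C^{0,1}(s)$ and on $C^{2,1}(s)=\omega_1\wedge C^{0,1}(s)$. It acts by a scalar $\lambda_2(s)$ on $C^{1,0}(s)$ and on $C^{1,2}(s)=\omega_2\wedge C^{1,0}(s)$. Pairing the eigenvalue equation on $1$-forms with $\omega_j\wedge e_*$, and using \eqref{eq:ee} and \eqref{eq:Iij}, we get
\begin{equation}\label{eq:lambda}
\lambda_j(s)=\frac{s_1I_{1j}+s_2I_{2j}}{\mu_j(\Lambda)}+O(|s|^2).
\end{equation}

To treat $C^{1,1}(s)$, deform $D$ to $D_s=d+\eta_s\wedge{}-\eta\wedge P_s$. This operator preserves $\ker\iota_Y$, commutes with $P_s$, and splits as $D_s'+D_s''$. Its square is $d\eta_s\wedge{}-d\eta\wedge P_s$, which has no component of bidegree $(1,1)$. So $D_s'D_s''=-D_s''D_s'$. Since $C^{2,0}(s)=0$, we obtain a complex
\[
C^{1,0}(s)\xrightarrow{\ D_s''\ }C^{1,1}(s)\xrightarrow{\ D_s'\ }C^{2,1}(s),
\]
whose maps have holomorphic matrices, as in the proof of Lemma \ref{lem:pert}. By \eqref{eq:ranks} the first map is injective and the second is surjective at $s=0$, hence for small $s$. If $\mathsf M(s)$ is the matrix of $P_s$ on the middle cohomology, then
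\begin{equation}\label{eq:det11}
\det P_s|_{C^{1,1}(s)}=\lambda_1(s)\lambda_2(s)\det\mathsf M(s).
\end{equation}

By Proposition \ref{prop:C2}, $\ker D_s'$ has a holomorphic basis $\kappa(s),u_1(s),\dots,u_{2-\chi}(s)$ in which $\kappa(s)$ spans the image of $D_s''$, $\kappa(0)=\kappa$ and $u_l(0)=u_{\theta_l}$. Write
\[
P_su_l(s)=\sum_m\mathsf M_{lm}(s)u_m(s)+c_l(s)\kappa(s).
\]
Here $\mathsf M(0)=0$ and $c_l(0)=0$. We pair this equation with $u_{\theta_n*}$, and use $\Lie u_{\theta_n*}=0$ and $\langle\kappa,u_{\theta_n*}\rangle=0$. The left-hand side gives $\int\eta_s\wedge u_l(s)\wedge u_{\theta_n*}$, so by Lemma \ref{lem:Q}
\begin{equation}\label{eq:M}
s_1Q_1+s_2Q_2=\mathsf M(s)\cdot\tfrac12(Q_1+Q_2)+O(|s|^2).
\end{equation}

The closed orbit in the class $\mathfrak c$ has $\int_\gamma\eta_j=\ell_{g_j}(\mathfrak c)$ and $\det(\Id-\mc P_\gamma)>0$. The identity $\det(\Id-\mc P)=\sum_k(-1)^k\tr\wedge^k\mc P$ therefore yields
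\[
\zeta_a(z)=\prod_{p,q}d_{p,q}(0,za)^{(-1)^{p+q}}
\]
for $\re z\gg1$, and this gives the meromorphic continuation. By Lemma \ref{lem:pert} and \eqref{eq:det11}, the right-hand side is $\det\mathsf M/(\lambda_1\lambda_2)$ times a non-vanishing holomorphic function of $s$, evaluated at $s=za$. From \eqref{eq:lambda} and \eqref{eq:M} we conclude that \eqref{eq:zeta} holds with the factor $\chi$ replaced by a non-zero constant $C(g_1,g_2)$ that does not depend on $a$.

It remains to compute this constant. Let $c(h)$ be the coefficient of $z^{-\chi}$ in the Ruelle zeta function of a single metric $h$. Taking $a=(1,0)$ and $a=(0,1)$ gives
\[
\frac{c(g_1)I_{11}}{\det Q_1}=C(g_1,g_2)=\frac{c(g_2)I_{22}}{\det Q_2}.
\]
Since $g_1$ and $g_2$ are arbitrary, $C$ depends on neither, and we may evaluate it on a hyperbolic metric $h$. There $I(h,h)=-4\pi^2\chi$, and Selberg's functional equation gives $c(h)=-(2\pi)^{-\chi}$; see \cite{Fri86}, and \cite[Theorem 3.2]{Teo20} for the sign.

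To compute $Q_h$, let $\theta$ be harmonic. In the disc model it is the real part of a holomorphic $1$-form, and the geodesics from the origin are $t\mapsto\tanh(t/2)e^{i\vartheta}$. Integrating over $\vartheta$ and then over the base point gives
\[
\int_{SM_h}\theta(v)\,\theta(\phi_tv)\,dm_h=\pi\|\theta\|^2_{L^2}\cosh^{-2}(t/2).
\]
Integrating over $t>0$, we get
\begin{equation}\label{eq:hodge}
Q_h(\theta,\theta)=2\pi\int_M\theta\wedge\star\theta .
\end{equation}
The intersection form and $\star$ both have determinant one, so $\det Q_h=(2\pi)^{2-\chi}$. Hence $C=\chi$.\qed

\subsection{Proof of Corollary \ref{cor:hyp}}
The formula follows from Theorem \ref{thm:main}, Items c and e, together with \eqref{eq:zeta} and \eqref{eq:hodge}. For a smooth transitive Anosov flow such as $F$, the order of $\zeta_F$ at zero is the dimension of the space of generalized resonant $1$-forms at zero in $\ker\iota_F$, minus two \cite[\S1.1]{CP25b}. So this dimension is $2-\chi$. By \cite[Theorem 1.5]{CP25b}, the resonant $1$-forms themselves span a space of dimension $b_1(M)=2-\chi$. The two spaces coincide, which is semisimplicity.\qed

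\end{document}
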